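\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{rmk}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\f}{\mathbf f}
\newcommand{\rr}{\mathbf r}
\newcommand{\cc}{\mathbf c}
\newcommand{\g}{\mathbf g}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\BB}{\mathsf B}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\Pres}{\mathrm{Pres}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Lim}{\operatorname{\mathsf{lim}}}

\begin{document}

\title{Limits, differences and $\mathbf{fr}$-codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ivanov, Mikhailov and
Pavutnitskiy that an $\f\rr$-code has finite $\f$-degree and finitely
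many non-zero higher limits. The proof consists of a dimension shift and
the expansion of one product in a group ring. It shows that a code
containing $\rr^n$ has $\f$-degree at most $n-1$ and no limits above
dimension $n$. Both bounds are sharp.
\end{abstract}

\maketitle

\section{Introduction}

Fix a group $G$, and let $\Pres(G)$ be the category whose objects are the
epimorphisms $F\twoheadrightarrow G$ with $F$ free, and whose morphisms
are the homomorphisms commuting with these epimorphisms. The ideals
$$
\f=\mathsf{ker}\{\Z[F]\to\Z\},\qquad \rr=\mathsf{ker}\{\Z[F]\to\Z[G]\}
$$
are functors $\Pres(G)\to\Ab$. So is every ideal built from them by
finitely many sums, products and intersections. Such an ideal is called
an \emph{$\f\rr$-code}. Ivanov and Mikhailov \cite{IM15}, \cite{IM17}
found that many invariants of $G$ are higher limits over $\Pres(G)$. For
instance (see \cite{IM17}, \cite{IMP}),
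\begin{align*}
&\Lim^1(\mathbf{rr+frf})=H_3(G),\\
&\Lim^1(\mathbf{rr+fff})=\mathsf{Tor}(G_{ab},G_{ab}),\\
&\Lim^n\rr^n=\g^{\otimes n},
\end{align*}
where $\g$ stands for the augmentation ideal of $\Z[G]$.

Ivanov, Mikhailov and Pavutnitskiy \cite[Theorem 4.4]{IMP} proved that,
for every code $\cc$, the functor $\f/\cc$ has finite degree and only
finitely many of the groups $\Lim^i\cc$ are non-zero. Theirs is the only
proof known to us. It first identifies higher limits with the cohomotopy
of a cosimplicial group, the standard complex, by means of an explicit
cosimplicial homotopy, a cofinality argument and a spectral sequence. It
then bounds the degree of $\f/\rr^n$ along the $\rr$-adic filtration.
This step uses the description of $\rr^m/\rr^{m+1}$ as a tensor power, a
theorem on the degree of a tensor product, the structure of the module
$\rr/\rr^2$, and the embedding of the relation module into the additive
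functor $\f/\f\rr$.

The proof below needs none of these results, and it gives the theorem in
the explicit form
$$
\rr^n\subset\cc\quad\Longrightarrow\quad
\deg(\f/\cc)\le n-1\ \text{ and }\ \Lim^i\cc=0\ \text{ for } i>n
$$
(Theorem \ref{main}). There are two observations. First, adjoining a
fixed free factor to all presentations induces the zero map on higher
limits. Second, if $k$ such factors are adjoined, then the group ring is
generated by the old group ring and $k$ families of elements of $\rr$. A
monomial in these generators either misses one of the families or lies in
$\rr^k$. From homological algebra we use only the comparison of
resolutions and the long exact sequence of derived functors.

Section \ref{sec:diff} treats the first observation in an abstract
category. Section \ref{sec:standard} recalls the definition of degree.
For completeness it also contains a short proof, by a classical argument,
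of the description of limits by the standard complex
\cite[Theorem 2.12]{IMP}; Theorem \ref{main} does not depend on that
description. Section \ref{sec:codes} contains the second observation and
the theorem. The origins of the ideas are given in the remarks.

\section{The difference functor}\label{sec:diff}

Throughout, $\CC$ is a non-empty category in which any two objects have a
coproduct. We assume that $\CC$ is \emph{strongly connected}, that is, all
its hom-sets are non-empty. As in \cite{IM17}, we work in a universe for
which $\CC$ is small. The category $\Ab^{\CC}$ then has enough injectives,
and exactness in it is checked objectwise. For $\FF:\CC\to\Ab$, the group
$\Lim\FF$ consists of the families $z_x\in\FF(x)$ such that
$\FF(\alpha)z_x=z_{x'}$ for all $\alpha:x\to x'$. The \emph{higher limits}
$\Lim^i$ are the right derived functors of $\Lim$.

\begin{defin}
Fix $c\in\CC$, and denote the canonical inclusions by
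$$
x\xrightarrow{\ \iota_x\ }x\sqcup c\xleftarrow{\ \kappa_x\ }c .
$$
The \emph{shift} of $\FF$ is the functor $T\FF(x)=\FF(x\sqcup c)$. The
maps $\FF(\iota_x)$ form a natural transformation $\eta:\FF\to T\FF$,
whose cokernel $D\FF$ is the \emph{difference} of $\FF$.
\end{defin}

Any morphism $\varphi:c\to x$ gives a retraction $(\mathrm{id},\varphi)$
of $\iota_x$. So we have a short exact sequence
\begin{equation}\label{ses}
0\longrightarrow\FF\xrightarrow{\ \eta\ }T\FF\longrightarrow D\FF
\longrightarrow0 .
\end{equation}

\begin{lem}\label{zero}
The map $\eta_*:\Lim^i\FF\to\Lim^iT\FF$ is zero for $i\ge1$.
\end{lem}

\begin{proof}
Let $(I^\bullet,\partial)$ be an injective resolution of $\FF$. Since $T$
is exact, $TI^\bullet$ is a resolution of $T\FF$, and therefore maps to an
injective resolution of $T\FF$. Thus $\eta_*$ factors through the map
$H^i(\Lim I^\bullet)\to H^i(\Lim TI^\bullet)$ induced by $\eta$. We show
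that this map is zero.

Let $z=(z_x)\in\Lim I^i$ be a cocycle. The complex $I^\bullet(c)$ is exact
in degree $i$, so $z_c=\partial y$ for some $y\in I^{i-1}(c)$. Since
$\kappa_x$ is natural in $x$, the elements $y_x=I^{i-1}(\kappa_x)y$ form
an element of $\Lim TI^{i-1}$. Its coboundary is $\eta z$, because
\[
\partial y_x=I^i(\kappa_x)z_c=z_{x\sqcup c}=I^i(\iota_x)z_x=(\eta z)_x .
\qedhere
\]
\end{proof}

\begin{cor}\label{vanishing}
If $D^n\FF=0$, then $\Lim^i\FF=0$ for $i\ge n$.
\end{cor}

\begin{proof}
By Lemma \ref{zero}, the connecting map $\Lim^{i-1}D\FF\to\Lim^i\FF$ of
\eqref{ses} is onto for every $\FF$ and every $i\ge1$. Hence, for
$i\ge n$, the group $\Lim^i\FF$ is a quotient of $\Lim^{i-n}D^n\FF$.
\end{proof}

The iterated differences are easy to write down. For $1\le j\le k$, let
$d^j:x\sqcup c^{\sqcup(k-1)}\to x\sqcup c^{\sqcup k}$ be the inclusion
that omits the $j$th copy of $c$. Then, naturally in $x$,
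\begin{equation}\label{iterated}
D^k\FF(x)=\FF(x\sqcup c^{\sqcup k})\Big/\sum_{j=1}^k\mathsf{im}\,\FF(d^j).
\end{equation}
For $k=1$ this is the definition. If it holds for $k$, then
$D^k\FF(x\sqcup c)$ is the quotient of $\FF(x\sqcup c^{\sqcup(k+1)})$ by
the images of $\FF(d^2),\dots,\FF(d^{k+1})$. Dividing further by the image
of $D^k\FF(x)$ means dividing by the image of $\FF(d^1)$, which gives the
formula for $k+1$.

\begin{rmk}
Shifts and differences are standard tools in the theory of polynomial
functors, see \cite[\S1.1]{DV}. The functor $D\FF$ is a special case of
the coderivative that \cite{IMP} adapts from work of Pirashvili, and
\eqref{iterated} corresponds to the computation in
\cite[Proposition 2.14]{IMP}. Lemma \ref{zero} is a version with
coefficients of \cite[Lemma 3.5]{IM15}, where the diagram
$x\to x\sqcup c\leftarrow c$ is used to contract $\CC$. A different
dimension shift, along $\FF(x)\oplus\FF(x)\to\FF(x\sqcup x)$ when this
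map is injective, appears in \cite{IM15} and \cite{IM17}.
\end{rmk}

\section{The standard complex}\label{sec:standard}

The \emph{standard complex} of $c\in\CC$ is the cosimplicial object
$\BB(c)$ in which $\BB(c)^k$ is the coproduct of copies of $c$ numbered
$0,\dots,k$. A map $\theta:[k]\to[l]$ sends the $j$th copy identically to
the $\theta(j)$th. In particular, the coface $d^j$ omits the $j$th copy.
The Moore complex of the cosimplicial group $\FF\BB(c)$ has the terms
$$
Q(\FF\BB(c))^k=\FF(\BB(c)^k)\Big/\sum_{j=1}^k\mathsf{im}\,\FF(d^j).
$$

\begin{defin}[{\cite[Definition 2.13]{IMP}}]
One writes $\deg\FF\le m$ if there is an object $c$ for which
$Q(\FF\BB(c))^k$ vanishes whenever $k>m$.
\end{defin}

Putting $x=c$ in \eqref{iterated}, we see that
\begin{equation}\label{moore}
Q(\FF\BB(c))^k=D^k\FF(c).
\end{equation}
Nothing else from this section enters the proof of Theorem \ref{main}.

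The next statement is \cite[Theorem 2.12]{IMP}. The argument we give is
not new: it is the usual \v Cech resolution, and the statement for the
opposite category can be found in \cite[Tag 07JM]{Stacks}.

\begin{prop}\label{cech}
For every $c\in\CC$, the group $\Lim^i\FF$ is naturally isomorphic to the
$i$th cohomology group $\pi^i\FF\BB(c)$ of the complex $\FF\BB(c)$ with
differential $\sum_j(-1)^j\FF(d^j)$.
\end{prop}

\begin{proof}
Put $P_k(x)=\Z[\Hom(\BB(c)^k,x)]=\Z[\Hom(c,x)^{k+1}]$. The formula
$$
\partial(\varphi_0,\dots,\varphi_k)
=\sum_{j=0}^k(-1)^j(\varphi_0,\dots,\widehat{\varphi_j},\dots,\varphi_k)
$$
makes $P_\bullet$ a complex of functors, augmented over the constant
functor $\Z$. By the Yoneda lemma, $\Hom(P_\bullet,\FF)$ is the complex
$\FF\BB(c)$; in particular, each $P_k$ is projective. Given $x$, choose
$\varphi:c\to x$. Inserting $\varphi$ at the front of each tuple contracts
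the augmented complex $P_\bullet(x)\to\Z$. So $P_\bullet$ is a projective
resolution of $\Z$. Since $\Lim=\Hom(\Z,-)$, we get
$\Lim^i\FF=\mathsf{Ext}^i(\Z,\FF)=\pi^i\FF\BB(c)$.
\end{proof}

\section{$\mathbf{fr}$-codes}\label{sec:codes}

Now let $\CC=\Pres(G)$. The free product of two presentations is their
coproduct, and a morphism between any two presentations is obtained by
lifting the images of a free basis. So Section \ref{sec:diff} applies. We
fix an arbitrary presentation $c=(F\twoheadrightarrow G)$ and write
$x=(E\twoheadrightarrow G)$ for a variable one. The value of a functor at
$x$ is denoted by $\f(E)$, $\rr(E)$, and so on.

\begin{defin}[{\cite[Definitions 4.2 and 4.3]{IMP}}]
The \emph{$\f\rr$-codes} form the smallest class of functorial ideals that
contains $\f$ and $\rr$ and is closed under the sum, product and
intersection of two ideals. The \emph{$\f$-degree} of a code $\cc$ is
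$\deg(\f/\cc)$.
\end{defin}

Every code $\cc$ satisfies
\begin{equation}\label{between}
\rr^n\subset\cc\subset\f
\end{equation}
for some $n\ge1$. Indeed, this holds for $\f$ and $\rr$ with $n=1$. If it
holds for two ideals with exponents $l$ and $m$, then it holds for their
sum, product and intersection with exponent $l+m$.

The following vanishing is known from \cite{IM17}. It is also immediate
from Lemma \ref{zero}.

\begin{lem}\label{acyclic}
$\Lim^i\f=0$ for $i\ge1$.
\end{lem}

\begin{proof}
The homomorphism $E*F\to E$ that is the identity on $E$ and kills $F$ is
natural in $E$. It need not be a morphism over $G$, but augmentation
ideals are functorial for all group homomorphisms, so it induces a
retraction of $\eta:\f\to T\f$. Thus $\eta_*$ is injective on $\Lim^i\f$,
and it is zero by Lemma \ref{zero}.
\end{proof}

The next lemma is the only computation in a group ring that we need.

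\begin{lem}\label{expansion}
Let $k\ge1$, and let $H=E*F_1*\dots*F_k$ be the free group of the
presentation $x\sqcup c^{\sqcup k}$, where each $F_j$ is a copy of $F$.
Let $H_j\subset H$ be the free product of all the factors except $F_j$.
Then
$$
\f(H)=\rr(H)^k+\f(H_1)+\dots+\f(H_k).
$$
\end{lem}

\begin{proof}
Choose a homomorphism $\varphi:F\to E$ over $G$. For $a\in F$, let $a_j$
be its copy in $F_j$. The elements $a_j$ and $\varphi(a)$ have the same
image in $G$, so
$$
\delta_j(a):=a_j-\varphi(a)\in\rr(H).
$$
The group $\f(H)$ is spanned by the elements $h-1$ with $h\in H$. Write
$h$ as a product of elements of $E$ and elements $a_j$, substitute
$a_j=\varphi(a)+\delta_j(a)$, and expand. The term with no factor $\delta$
is an element $e\in E$, and $e-1\in\f(H_1)$. Every other term is a product
of elements of $E$ and one or more factors $\delta_j(a)$. If all the
indices $j=1,\dots,k$ occur in such a term, it lies in $\rr(H)^k$, since
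$\rr(H)$ is a two-sided ideal. If an index $j$ does not occur, the term
lies in $\Z[H_j]$ and has augmentation zero, so it lies in $\f(H_j)$.
\end{proof}

\begin{thm}\label{main}
Let $n\ge1$, and let $\cc$ be a subfunctor of $\f$ containing $\rr^n$.
Then
$$
\deg(\f/\cc)\le n-1\qquad\text{and}\qquad\Lim^i\cc=0\ \text{ for } i>n.
$$
In particular, by \eqref{between}, the $\f$-degree of any $\f\rr$-code is
finite, and all but finitely many of its higher limits vanish.
\end{thm}

\begin{proof}
For $k\ge n$ we have $\rr^k\subset\cc$. By \eqref{iterated} and Lemma
\ref{expansion},
$$
D^k(\f/\cc)(x)=\frac{\f(H)}{\cc(H)+\f(H_1)+\dots+\f(H_k)}=0
$$
for every $x$. By \eqref{moore}, this gives $\deg(\f/\cc)\le n-1$. By
Corollary \ref{vanishing}, it also gives $\Lim^i(\f/\cc)=0$ for $i\ge n$.
Together with Lemma \ref{acyclic}, this shows that both outer terms of the
exact sequence
$$
\Lim^{i-1}(\f/\cc)\longrightarrow\Lim^i\cc\longrightarrow\Lim^i\f
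$$
vanish for $i>n$.
\end{proof}

\begin{rmk}
Replacing the generators $a_j$ by the differences $\delta_j(a)$ is a
familiar device for free products of algebras. It underlies their
description by noncommutative differential forms, see Cuntz and Quillen
\cite{CQ} for two factors and Castiglioni and Corti\~nas \cite{CaCo} for
any number of factors. Lemma \ref{expansion} only requires that the
monomials span, so no such description is needed here.
\end{rmk}

\begin{rmk}
A word of length $n$ in $\f$ and $\rr$ contains $\rr^n$. Hence, for every
$G$, the limits of a sum of words vanish above the length of its
\emph{shortest} word. For example, all the codes in the dictionary of
\cite[\S5]{IMP} have $\Lim^i=0$ for $i\ge4$. An analogous bound for
polynomial functors of the relations of a module is proved in
\cite[\S3]{IMP24}, by means of the standard complex.

Both bounds of Theorem \ref{main} are attained by $\cc=\rr^n$ when
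$G\ne1$. Indeed, $\Lim^n\rr^n=\g^{\otimes n}\ne0$ by \cite{IM17}, and so
$\Lim^{n-1}(\f/\rr^n)\ne0$ by Lemma \ref{acyclic}. Since the Moore complex
computes cohomotopy, Proposition \ref{cech} then shows that
$Q((\f/\rr^n)\BB(c))^{n-1}\ne0$ for every $c$.
\end{rmk}

\end{document}
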